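\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\gl}{\mathtt{l}}
\newcommand{\gm}{\mathtt{m}}
\newcommand{\gr}{\mathtt{r}}
\newcommand{\gf}{\mathtt{f}}
\newcommand{\gG}{\mathtt{g}}
\newcommand{\gs}{\mathtt{s}}
\newcommand{\gt}{\mathtt{t}}

\begin{document}
\title[Context-Free Loop Problems]{Context-Free Loop Problems and the Geometry of Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate what a context-free loop problem says about the Cayley graph
of a finitely generated semigroup. A deterministic context-free loop problem
always forces the graph to be quasi-isometric to a tree. For weakly
cancellative semigroups, an arbitrary context-free loop problem forces the
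graph to be Gromov hyperbolic but, in contrast with the case of groups,
allows it to contain a hyperbolic half-plane. We also characterize the
homogeneous monoids of finite geometric type with context-free loop problem,
and answer a question of Brough, Cain and Pfeiffer by showing that a
context-free word problem of a cancellative semigroup is always deterministic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Perhaps the best known link between group theory and formal languages is the
theorem of Muller and Schupp \cite{Muller83}, completed by Dunwoody
\cite{Dunwoody85}, that the finitely generated groups with context-free
\textit{word problem} are the virtually free groups. Its proof passes through
geometry. The same groups are those whose Cayley graphs are quasi-isometric
to trees, and those whose Cayley graphs are \textit{context-free graphs}
\cite{Muller85}. They are also the groups with \textit{deterministic}
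context-free word problem.

Two languages have been proposed to play the same role for semigroups. Duncan
and Gilman \cite{Duncan04} defined a word problem which lists the pairs of
equal words, and asked for the structure of the semigroups in which it is
context-free. Kambites \cite{KambitesLoop} defined the \textit{loop problem},
which lists the labels of all closed paths at the identity in the Cayley
graph, and asked the corresponding question. Answers are known for completely
simple semigroups \cite{Hoffmann12,KambitesLoop}, for the loop problem of
completely zero-simple semigroups \cite{KambitesRees}, and for the word
problem of finitely presented special monoids \cite{NybergWord} (see also
\cite{NybergGeometry}). Each of these reduces the question to one about a
subgroup. The loop problem of a right cancellative monoid is also understood.
There a word labels at most one path from each vertex, and results of
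Ceccherini-Silberstein and Woess \cite{Ceccherini12} and Rodaro \cite{Rodaro}
show that the loop problem is context-free exactly if the Cayley graph is. In
other monoids a word may label many paths. Shortening one part of a word can
then move the whole of its path, and the argument of Muller and Schupp breaks
down.

The purpose of this paper is to find what geometry survives. It turns out
that deterministic and non-deterministic pushdown automata, which describe the
same groups, lead to different geometries for semigroups. We prove the
following for finitely generated monoids, and hence for semigroups.
\begin{itemize}
\item If the loop problem is deterministic context-free, then the Cayley graph
is quasi-isometric to a tree (Theorem~\ref{thm_tree}). No other hypothesis is
needed.
\item If the loop problem is context-free and the monoid is weakly
cancellative, then the Cayley graph is Gromov hyperbolic
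(Theorem~\ref{thm_hyperbolic}).
\item This conclusion cannot be strengthened to a quasi-isometry with a tree,
even for graphs of bounded degree: the Cayley graph can contain a
quasi-isometrically embedded hyperbolic half-plane (Theorem~\ref{thm_plane}).
\end{itemize}
The same methods give two exact characterizations. A homogeneous monoid of
finite geometric type has context-free loop problem if and only if its Cayley
graph is context-free (Theorem~\ref{thm_homogeneous}). A cancellative
semigroup has context-free word problem if and only if it has deterministic
context-free word problem (Theorem~\ref{thm_cancellative}); this answers a
question of Brough, Cain and Pfeiffer \cite{Brough19}. We do not classify all
semigroups with context-free loop problem. Indeed,
Proposition~\ref{prop_wild} shows that such a classification would have to
encompass all context-free languages.

Six sections follow. Section~\ref{sec_prelim} fixes notation and describes our
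basic tool. Sections~\ref{sec_tree} and~\ref{sec_hyperbolic} treat
deterministic and general context-free loop problems respectively, and
Section~\ref{sec_plane} constructs the monoid containing a half-plane. The
last two sections concern homogeneous monoids and cancellative semigroups.

\section{Preliminaries}\label{sec_prelim}

In this section we collect the definitions we need. Standard facts about
context-free languages can be found in \cite{Harrison78}.

Let $M$ be a monoid generated by a finite set $X$. We write $[u]$ for the
element represented by $u \in X^*$, and $\|p\|$ for the least length of a word
representing $p \in M$. A word $u$ is \textit{geodesic} if $|u| = \|[u]\|$.
The prefix of $u$ of length $i$ is denoted $u(i)$, and for $i \leq j$ we define
$u(i,j)$ by $u(j) = u(i)u(i,j)$.

The \textit{Cayley graph} of $M$ has vertex set $M$, and an edge labelled $x$
from $p$ to $p[x]$ for each $p \in M$ and $x \in X$. Paths may also traverse
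this edge backwards, reading a new letter $\ol{x}$. We put
$\hat{X} = X \cup \ol{X}$, and extend the bar to an involution which reverses
words. Words in $X^*$ are called \textit{positive}. The path metric of the
undirected graph is denoted $d$, and for positive words we abbreviate
$d([u],[v])$ to $d(u,v)$. All geometric statements refer to this metric.

The \textit{loop problem} $L \subseteq \hat{X}^*$ is the set of labels of paths
from $1$ to $1$. For positive words $u$ and $v$, we have $uw\ol{v} \in L$
exactly if $w$ labels a path from $[u]$ to $[v]$. The loop problem and Cayley
graph of a semigroup $S$ are those of the monoid $S^1$ obtained by adjoining an
identity, so it suffices to discuss monoids.

The \textit{insertion closure} of a language $R$ is the set of words obtained
from the empty word $\epsilon$ by repeatedly inserting words of $R$. It is
context-free if $R$ is: add to a grammar for $R$ a new start symbol, which
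produces either $\epsilon$ or the old start symbol, and write it after every
terminal in every production. Left multiplication takes a loop at $1$ to a loop
at any chosen vertex, so $L$ contains the insertion closure of each of its
subsets \cite{KambitesLoop}.

We call $M$ \textit{weakly cancellative} if, for all $p,q \in M$, each of the
equations $pz = q$ and $zp = q$ has only finitely many solutions. Equivalently,
the left and right Cayley graphs are both locally finite. This holds for
cancellative monoids, for the bicyclic monoid, and for every monoid with
length-preserving defining relations. The monoid has \textit{finite geometric
type} \cite{Silva04} if its (right) Cayley graph has bounded degree.

Let $R$ be a context-free language and $\$$ a new letter. We use pushdown
automata which accept $R\$$ by empty stack, start with a stack of height $1$,
and change the height by at most $1$ in each move. If $R$ is deterministic,
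there is a deterministic automaton of this kind, possibly with
$\epsilon$-moves. In general, a reduced grammar in quadratic Greibach normal
form yields one in which every move reads a letter, and every computation from
the initial configuration can be completed to an accepting one. We call this a
\textit{standard automaton} for $R$. During an accepting computation its height
never exceeds the number of unread letters. In particular, the height is $1$
just before $\$$ is read.

We measure time in moves. A \textit{plateau} of a computation is an interval
$[s,t]$ such that the heights at times $s$ and $t$ are equal and positive, and
no height in between is smaller. Let $\alpha$ and $\beta$ record the state and
top stack symbol at times $s$ and $t$. The word read during the plateau belongs
to the language $P_{\alpha\beta}$ of words leading from $\alpha$ to $\beta$,
viewed as configurations of height $1$. It can be exchanged for any other word
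of $P_{\alpha\beta}$ without affecting the rest of the computation. Whenever an
automaton is given, we fix an integer $k \geq 1$ such that every non-empty
$P_{\alpha\beta}$ contains a word of length at most $k$. To \textit{shorten} a
plateau is to exchange its word for such a word. This is the device of Muller
and Schupp \cite{Muller83}, expressed in terms of automata.

Suppose the height at time $T$ is $h$. For $1 \leq \ell \leq h$, let $s_\ell$
be the last time, no later than $T$, at which the height is $\ell$. We call
$s_1 < \dots < s_h = T$ the \textit{ascent} to $T$. The intervals $[0,s_1]$ and
$[s_\ell+1, s_{\ell+1}]$ are plateaus. Dually, in an accepting computation the
\textit{descent} from $T$ consists of the first times $t_\ell \geq T$ at which
the height is $\ell$, and the intervals $[t_{\ell+1}, t_\ell - 1]$ are
plateaus. If the height is at least $\ell$ throughout $[T,T']$, and we take
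$s_\ell$ from the ascent to $T$ and $t_\ell$ from the descent from $T'$, then
$[s_\ell,t_\ell]$ is a plateau.

\section{From Determinism to Trees}\label{sec_tree}

We begin with the deterministic case. Here the configuration of the automaton
controls all the paths with a given label at once, and this compensates for the
lack of cancellation.

\begin{theorem}\label{thm_tree}
Let $M$ be a finitely generated monoid with deterministic context-free loop
problem. Then the Cayley graph of $M$ is quasi-isometric to a tree.
\end{theorem}
\begin{proof}
Take a deterministic automaton for $L\$$. If $y,y' \in \hat{X}^*$ can lead to
the same configuration, then $y\ol{v} \in L$ exactly if $y'\ol{v} \in L$. Hence
the paths from $1$ labelled $y$ and those labelled $y'$ have the same set of
endpoints.

Consider a plateau of an accepting computation which starts when a positive
word $u'$ has been read. Shortening it gives the following.
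\begin{itemize}
\item[(i)] If it ends when $u'z' \in \hat{X}^*$ has been read, then every path
from $1$ labelled $u'z'$ ends within distance $k$ of $[u']$.
\item[(ii)] If it ends after $\$$ has been read, then $d([u'],1) \leq k$.
\end{itemize}

Let $p \in M$ and choose a positive word $u$ representing $p$. Let $T$ be the
time at which the reading of $u$ is completed, let $s_1, \dots, s_h$ be the
ascent to $T$, and let $p_\ell$ be the element represented by the input read by
time $s_\ell$. By (i),
$$d(1,p_1) \leq k, \qquad d(p_\ell,p_{\ell+1}) \leq k+1, \qquad p_h = p.$$
We claim that every path from $p$ to $1$ passes within distance $k$ of every
$p_\ell$. Indeed, if the path has label $z$ then the computation on $uz\$$ is
accepting, and up to time $T$ it does not depend on $z$. Taking $t_\ell$ from
the descent from $T$, we apply (i) or (ii) to the plateau $[s_\ell,t_\ell]$.

Write $p \sim q$ if $p$ and $q$ have the same distance $n$ from $1$, and are
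joined by a path all of whose vertices have distance at least $n$ from $1$. We
show that then $d(p,q) \leq 8k+2$. This is clear if $n \leq 2k+1$. Otherwise,
some $p_\ell$ satisfies
$$n-2k-1 \ \leq \ d(1,p_\ell) \ \leq \ n-k-1.$$
Follow the given path from $p$ to $q$, and then a shortest path from $q$ to
$1$. Some vertex on the way lies within distance $k$ of $p_\ell$. Its distance
from $1$ is between $n-3k-1$ and $n-1$, so it lies on the second path, and
$d(q,p_\ell) \leq 4k+1$. Taking $q = p$ gives $d(p,p_\ell) \leq 4k+1$ as well,
and the bound follows.

Now collapse each $\sim$-class to a point, discarding loops and repeated edges.
Distinct classes at the same distance from $1$ are not adjacent, and each class
at distance $n \geq 1$ is adjacent to exactly one class at distance $n-1$. So
the quotient is a tree. Since the classes have bounded diameter, the quotient
map is a quasi-isometry.
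\end{proof}

\section{From Context-Freeness to Hyperbolicity}\label{sec_hyperbolic}

Our aim in this section is to prove the following theorem. A \textit{regular
cross-section} of $M$ is a regular subset of $X^*$ containing exactly one
representative of each element. Automatic monoids have one, as do monoids with
finite complete rewriting systems.

\begin{theorem}\label{thm_hyperbolic}
Let $M$ be a finitely generated monoid with context-free loop problem. Suppose
that $M$ is weakly cancellative, or that $M$ has a locally finite Cayley graph
and a regular cross-section. Then the Cayley graph of $M$ is Gromov hyperbolic.
\end{theorem}

For groups, hyperbolicity was deduced from a context-free multiplication table
by Gilman \cite{Gilman02}. In our setting the word $uw\ol{v}$ determines the
parts of its path labelled $u$ and $\ol{v}$, but not the part labelled $w$. We
shall therefore use nothing about $w$ except its length. Let $M$ be as in the
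theorem, and fix a standard automaton for $L$.

\begin{lemma}\label{lemma_short}
There are a prefix-closed language $N \subseteq X^*$ representing every element
of $M$, and an integer $K \geq k$, with the following property. If $u,v \in N$
then, in any accepting computation on a word $uw\ol{v}\$$, every plateau lying
within $u$ or within $\ol{v}$ has length less than $K$.
\end{lemma}
\begin{proof}
Suppose $u = yzu'$, where $z$ is read by a plateau, and let
$P = P_{\alpha\beta} \cap X^*$ for the corresponding $\alpha$ and $\beta$. Then
$yPu'w\ol{v} \subseteq L$, so $[yP]$ lies in a ball about $1$ and is finite.
Similarly, if $v = yzv'$ and $\ol{z}$ is read by a plateau, then $[yP]$ is
finite for $P = \ol{P_{\alpha\beta}} \cap X^*$. In either case
$$z \in P, \qquad yz \in N, \qquad [yP] \text{ is finite},$$
and there are only finitely many possibilities for $P$.

If $M$ is weakly cancellative, let $N$ be the set of geodesic words. Finiteness
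of $[yP]$ implies that of $[P]$. Thus $z$ is a geodesic word representing an
element of one of finitely many finite sets, and so has bounded length.

Otherwise, let $N$ be the set of prefixes of words in a regular cross-section.
Each word of $N$ can be extended into the cross-section by a word of bounded
length, so each element has only finitely many representatives in $N$. Hence
the language $P \cap y^{-1}N$, which contains $z$, is finite. As $N$ is regular
there are only finitely many such languages, and again $z$ has bounded length.
\end{proof}

We say that two positive words $u$ and $v$ are \textit{close} if
$d(u,v) \leq K$.

\begin{lemma}\label{lemma_ladder}
Let $u,v \in N$ and $n = d(u,v)$. Then there are indices $i_1 < \dots < i_m$
and $j_1 < \dots < j_m$, with $m \geq 1$, such that
\begin{itemize}
\item[(i)] $u(i_\ell)$ and $v(j_\ell)$ are close for each $\ell$;
\item[(ii)] $i_1$, $j_1$ and all the differences $i_{\ell+1} - i_\ell$ and
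$j_{\ell+1} - j_\ell$ are at most $K$; and
\item[(iii)] $i_m \geq |u| - Kn$ and $j_m \geq |v| - Kn$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $w$ label a path of length $n$ from $[u]$ to $[v]$, and take an accepting
computation on $uw\ol{v}\$$. Let $m$ be the least height between times $|u|$
and $|uw|$. Let $(s_\ell)$ be the ascent to time $|u|$, and $(t_\ell)$ the
descent from time $|uw|$. For $\ell \leq m$, put $i_\ell = s_\ell$ and
$j_\ell = |uw\ol{v}| - t_\ell$. Shortening the plateau $[s_\ell,t_\ell]$ gives
(i). By Lemma~\ref{lemma_short}, consecutive terms of the ascent or of the
descent differ by at most $K$, and (ii) holds. The heights at times $|u|$ and
$|uw|$ are at most $m+n$, which gives (iii).
\end{proof}

The next step is to show that the paths labelled by words of $N$ are uniform
quasi-geodesics.

\begin{lemma}\label{lemma_quasi}
If $u \in N$ and $0 \leq i \leq j \leq |u|$, then
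$$j - i \ \leq \ K\, d(u(i),u(j)) + 5K^3.$$
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma_ladder}(i) and (iii), it suffices to show that close
prefixes of $u$ differ in length by at most $5K^3$. Choose close prefixes
$u(i)$ and $u(j)$ with $D = j-i$ as large as possible. We may assume $D > K^2$.

Apply Lemma~\ref{lemma_ladder} to $u(i)$ and $u(j)$. Then
$j_m \geq j - K^2 > i$. Let $\ell$ be least with $j_\ell \geq i$, so that
$j_\ell \leq i+K$. We have $m - \ell \geq (j_m - j_\ell)/K \geq D/K - K - 1$,
and hence
$$i_\ell \ \leq \ i - (m - \ell) \ \leq \ i - D/K + K + 1.$$
Passing through $u(j_\ell)$ and $u(i)$ shows that $d(u(i_\ell),u(j)) \leq 3K$.
A second application of Lemma~\ref{lemma_ladder} therefore gives close prefixes
$u(i')$ and $u(j')$ with $i' \leq i_\ell$ and $j' \geq j - 3K^2$. By
maximality,
$$D \ \geq \ j' - i' \ \geq \ D + D/K - K - 1 - 3K^2,$$
so that $D \leq 5K^3$.
\end{proof}

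We use the following criterion of Bowditch \cite[Proposition~3.1]{Bowditch14}.
Suppose that for all vertices $p,q$ of a connected graph we are given a
connected subgraph $\Lambda(p,q)$ containing them. Suppose that for some
constant $h$,
\begin{itemize}
\item[(B1)] $\Lambda(p,q)$ has diameter at most $h$ whenever $d(p,q) \leq 1$;
and
\item[(B2)] $\Lambda(p,q)$ lies in the $h$-neighbourhood of
$\Lambda(p,r) \cup \Lambda(r,q)$ for all $p,q,r$.
\end{itemize}
Then the graph is Gromov hyperbolic.

\begin{proof}[Proof of Theorem~\ref{thm_hyperbolic}]
Put $K' = K^2+K$. By Lemma~\ref{lemma_ladder}, if $u,v \in N$ are close then
every prefix of $u$ is within distance $K'$ of a prefix of $v$.

For each $p \in M$ fix a representative $u_p \in N$. For each unordered pair
$p,q$, choose close prefixes $u_p(i_{pq})$ and $u_q(i_{qp})$ with
$i_{pq} + i_{qp}$ as large as possible. Let $\Lambda(p,q)$ consist of a shortest
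path between these two vertices, together with the parts of the paths labelled
$u_p$ and $u_q$ which follow them.

We claim that for each $n$ there is an integer $c_n$, independent of $p$ and
$q$, such that
\begin{equation}\label{eq_top}
d(u_p(i),u_q(j)) \leq n \quad \Longrightarrow \quad i \leq i_{pq} + c_n.
\end{equation}
By Lemma~\ref{lemma_ladder} we may assume, after decreasing $i$ by at most $Kn$
and adjusting $j$, that $u_p(i)$ and $u_q(j)$ are close. Suppose $i > i_{pq}$.
Then $u_p(i_{pq})$ is within distance $K'$ of $u_q(j')$ for some $j' \leq j$,
so $d(u_q(i_{qp}),u_q(j')) \leq K+K'$. By Lemma~\ref{lemma_quasi}, we have
$i_{qp} \leq j + c$ for a constant $c$. Since $i+j \leq i_{pq} + i_{qp}$, it
follows that $i \leq i_{pq} + c$. This proves the claim.

Condition (B1) follows by applying \eqref{eq_top} to the whole words $u_p$ and
$u_q$, in both orders. For (B2), write $c = c_{2K'}$ and
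$U = \Lambda(p,r) \cup \Lambda(r,q)$. We show that $[u_p(i)]$ is within
distance $K'$ of $U$ whenever $i > i_{pq} + c$. If $i \geq i_{pr}$ then it lies
in $U$. Otherwise, $u_p(i)$ is within distance $K'$ of a prefix $u_r(j)$. If we
had $j < i_{rq}$, then $u_r(j)$ would be within distance $K'$ of a prefix of
$u_q$, contradicting \eqref{eq_top}. So $j \geq i_{rq}$, and $[u_r(j)] \in U$.

The same holds with $p$ and $q$ exchanged. Every remaining vertex of
$\Lambda(p,q)$ is within distance $K+c+1$ either of a vertex already treated,
or of one of the vertices $p,q \in U$. Thus (B2) holds.
\end{proof}

Some hypothesis on $M$ is necessary, as the following construction shows.

\begin{proposition}\label{prop_wild}
Let $R \subseteq Y^*$ be a non-empty language, let $X = Y \cup \{x,y\}$ where
$x$ and $y$ are new letters, and let
$$M_R = \langle X \mid xuyz = xvy \ \ (u,v \in R, \ z \in X^*) \rangle.$$
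Then $M_R$ has context-free loop problem if and only if $R$ is context-free.
For $R = \{a^nb^n \mid n \geq 0\}$, the Cayley graph of $M_R$ is not
hyperbolic.
\end{proposition}
\begin{proof}
The words of $xRy$ represent a left zero, which we denote $0$. Each element is
uniquely of the form $w$ or $w0$, where $w$ is a word with no factor in $xRy$.
The elements of the first kind span a tree. For a fixed $v \in R$, a word
$u \in Y^*$ lies in $R$ exactly if $xuy\,\ol{xvy} \in L$. So if $L$ is
context-free then so is $R$.

For the converse, we show that $L$ is the insertion closure of its subset
$$\{ a\ol{a} \mid a \in X \} \ \cup \ xRy\,\hat{X}^*\,\ol{y}\,\ol{R}\,\ol{x}.$$
The label of a loop within the tree is built from words $a\ol{a}$. Given any
other loop at $1$, choose a vertex $w0$ on it with $|w|$ maximal. The edge from
$w$ to $wx$ separates $w0$ from $1$. Consider a subloop which crosses this edge,
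visits $w0$, and ends when it first crosses back. Before its first visit to
$w0$ and after its last, it stays in the tree. Its label is therefore obtained
from a word of $xRy\hat{X}^*\ol{y}\,\ol{R}\,\ol{x}$ by inserting words
$a\ol{a}$. We delete the subloop and use induction.

When $R = \{a^nb^n \mid n \geq 0\}$, the words $b^ny$ and $\ol{a}^ny$ both
label shortest paths from $xa^n$ to $0$. The midpoint of the first is at
distance at least $n/2$ from the second, so the graph is not hyperbolic.
\end{proof}

\section{A Hyperbolic Half-Plane}\label{sec_plane}

In this section we show that the Cayley graph in
Theorem~\ref{thm_hyperbolic} need not resemble a tree.

\begin{theorem}\label{thm_plane}
There is a weakly cancellative monoid of finite geometric type whose loop
problem is context-free, and whose Cayley graph contains a quasi-isometrically
embedded hyperbolic half-plane.
\end{theorem}

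Let $A = \{\gl,\gm,\gr,\gf,\gG\}$. Throughout the section, $M$ is the monoid
generated by $A \cup \{\gs,\gt\}$ subject to the following relations, for all
$n \geq 0$:
\begin{align*}
\gl\gr^n\gt &= \gm\gl^n\gs = \gf\gr^n\gt, & \gf\gl^n\gs &= \gm\gl^{n+1}\gs, \\
\gm\gr^n\gt &= \gr\gl^n\gs = \gG\gl^n\gs, & \gG\gr^n\gt &= \gm\gr^{n+1}\gt.
\end{align*}
One should think of $\gl$, $\gm$ and $\gr$ as selecting the left, middle and
right thirds of an interval, and of $\gs$ and $\gt$ as selecting its endpoints.
These five generators produce the half-plane. The generators $\gf$ and $\gG$
provide detours, which allow a path running horizontally in the half-plane to be
replaced by a path with the same label passing nearer to the identity.

We call the words of $A^*$ \textit{cells}, and those of $A^*\{\gs,\gt\}$
\textit{blocks}. An element represented by a block is a \textit{junction}. A
side of a relation can occur in a word only as a suffix of a block, and each
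block has at most one such suffix. So every element of $M$ is uniquely a product
of junctions followed by a cell. The junctions are $\gl^n\gs$ and $\gr^n\gt$,
which have one representative each, and the following classes, for $u \in A^*$
and $n \geq 0$:
\begin{align*}
P(u,n) &= \{ u\gl\gr^n\gt, \ u\gm\gl^n\gs, \ u\gf\gr^n\gt, \ u\gf\gl^{n-1}\gs \},\\
Q(u,n) &= \{ u\gm\gr^n\gt, \ u\gr\gl^n\gs, \ u\gG\gl^n\gs, \ u\gG\gr^{n-1}\gt \}.
\end{align*}
(The last word of each class is omitted when $n=0$.) In particular, every
element has finitely many representatives and at most four incoming edges. Thus
$M$ is weakly cancellative and of finite geometric type.

Let $\Delta$ be the subgraph spanned by the cells and junctions. The Cayley
graph consists of $\Delta$ with a copy of the whole Cayley graph attached, by
its identity vertex, at each junction. So $L$ is the insertion closure of the
language $L_\Delta$ of labels of loops at $1$ in $\Delta$, and it will suffice
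to show that $L_\Delta$ is context-free.

Letting $n$ vary in one of the expressions $\gl^n\gs$, $\gr^n\gt$, $P(u,n)$ or
$Q(u,n)$ gives a sequence of junctions, which we call a \textit{ray}. The blocks
$\gl^n\gs$ and $\gr^n\gt$ will be called \textit{side words}. Two facts can be
read off from the list of junctions.
\begin{itemize}
\item[(J1)] For each cell $y$, the junctions $y\gl^n\gs$ $(n \geq 0)$ are
consecutive terms of a ray, and so are the junctions $y\gr^n\gt$. We say that
$y$ \textit{borders} these rays. At most four cells of any given length border a
given ray.
\item[(J2)] Suppose $yz = y'z'$ in $M$, where $y$ and $y'$ are cells of equal
length and $z$ and $z'$ are blocks. Then either $z$ and $z'$ are both side
words, or else $y = y'$ and $z = z'$ in $M$.
\end{itemize}

All paths and subpaths below lie in $\Delta$, and start and end at cells. Such a
path is a sequence of \textit{steps}, each of which either follows an edge
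between two cells, or passes from one cell to another through a junction. A step
changes the length of the cell by at most $1$. A step through a junction is
\textit{$i$-external} if the two blocks by which it enters and leaves the
junction have the form $yz$ and $y'z'$, with $|y| = |y'| = i$ and with $z$ and
$z'$ side words. By (J2), any other step between cells of length at least $i$
preserves the prefix of length $i$.

Call a path \textit{minimal} if the sum of the lengths of its cells, counted
with multiplicity, is least among all paths with the same label and endpoints.

\begin{lemma}\label{lemma_fold}
Let $\pi$ be a subpath of a minimal path, and suppose that every cell on $\pi$
has length at least $i+2$, where $i \geq 0$. Then the prefixes of length $i$ of
these cells all border a common ray. In particular, there are at most four such
prefixes.
\end{lemma}
\begin{proof}
Cut $\pi$ at its $i$-external steps. On each piece the prefix of length $i$ is
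constant. By (J1), it suffices to show that a piece lying between two
$i$-external steps is entered and left along edges carrying the same one of the
letters $\gs$ and $\gt$. Suppose not. Reversing the path if necessary, we obtain
a piece with prefix $y$ whose first cell lies in $y\gl^+$ and whose last lies in
$y\gr^+$.

Within this piece, the letter following $y$ can change only at a junction
$P(y,n)$, where it stays in $\{\gl,\gm,\gf\}$, or at a junction $Q(y,n)$, where
it stays in $\{\gm,\gr,\gG\}$. So the piece contains a cell with prefix $y\gm$.
Take a maximal run of consecutive cells with this prefix. By hypothesis, none of
them is $y\gm$ itself. Apply to each of them the map $\phi$ given by
$$y\gm\gl w \mapsto y\gf w, \qquad y\gm\gr w \mapsto y\gG w, \qquad
y\gm aw \mapsto yaw \quad (a \in \{\gm,\gf,\gG\}).$$

This map preserves labelled edges between cells. It also respects junctions. For
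non-empty $w$ it sends the words of $P(y\gm w,n)$ and $Q(y\gm w,n)$ to those of
$P(\phi(y\gm w),n)$ and $Q(\phi(y\gm w),n)$. The words of $P(y\gm,n)$ are sent
to
$$y\gf\gr^n\gt, \quad y\gm\gl^n\gs, \quad y\gf\gr^n\gt, \quad
y\gf\gl^{n-1}\gs,$$
which all lie in $P(y,n)$. Those of $Q(y\gm,n)$ are sent to
$$y\gm\gr^n\gt, \quad y\gG\gl^n\gs, \quad y\gG\gl^n\gs, \quad
y\gG\gr^{n-1}\gt,$$
which all lie in $Q(y,n)$. The only other junctions adjacent to the run have the
form $y\gm\gl^{n+1}\gs$ or $y\gm\gr^{n+1}\gt$. These are fixed, since they equal
$y\gf\gl^n\gs$ and $y\gG\gr^n\gt$ respectively.

The run is entered and left through junctions of this last kind. Hence applying
$\phi$ to the run changes neither the label nor the endpoints of the whole path.
But it shortens every cell of the run, contradicting minimality.
\end{proof}

\begin{proposition}\label{prop_grammar}
The language $L_\Delta$ is context-free.
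\end{proposition}
\begin{proof}
Let $\pi$ be a subpath of a minimal path, and let $n$ be the least length of a
cell on $\pi$. Call $\pi$ \textit{shallow} if its first and last cells have
length at most $n+1$. For such a path put $i = \max(n-2,0)$, and let $Y$ be the
set of prefixes of length $i$ of its cells. By Lemma~\ref{lemma_fold},
$|Y| \leq 4$.

Call a map $\theta : Y \to A^*$ \textit{admissible} if, for all $y,y' \in Y$ and
all blocks $z,z'$,
$$yz = y'z' \text{ in } M \quad \Longrightarrow \quad
\theta(y)z = \theta(y')z' \text{ in } M.$$
If $\pi$ runs from $yw$ to $y'w'$, with $y,y' \in Y$, define a binary relation
on cells by
$$\rho_\pi = \{ (\theta(y)w, \ \theta(y')w') \mid \theta
\text{ is admissible} \}.$$
Only finitely many relations arise in this way. Indeed, $|w|,|w'| \leq 3$, and
by (J2) admissibility need only be tested when $z$ and $z'$ are side words.
Their lengths then differ by at most $1$, so by (J1) it need only be tested when
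both have length at most $2$.

Form a grammar whose non-terminals are these relations, together with a start
symbol $S$. It has productions
\begin{itemize}
\item $S \to \rho$ whenever $(\epsilon,\epsilon) \in \rho$;
\item $\rho \to \rho_1\rho_2$ whenever $\rho$ is contained in the composite of
$\rho_1$ followed by $\rho_2$; and
\item $\rho \to w$ whenever $|w| \leq 2$ and, for every $(p,q) \in \rho$, the
word $w$ labels a path from $p$ to $q$ in $\Delta$.
\end{itemize}
By induction, a word derived from $\rho$ labels a path from $p$ to $q$ for every
$(p,q) \in \rho$. So every word generated lies in $L_\Delta$.

Conversely, every word of $L_\Delta$ labels a minimal loop $\pi$ at $1$. This
loop is shallow, and $(\epsilon,\epsilon) \in \rho_\pi$. It therefore suffices
to show, by induction on the number of steps, that the label of each shallow
path $\pi$ can be derived from $\rho_\pi$. If there is at most one step, this
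follows from admissibility.

Otherwise, cut $\pi$ into $\pi_1$ and $\pi_2$ at a cell which is shortest among
its interior cells. Since steps change lengths by at most $1$, both parts are
shallow. Their prefix lengths $i_1$ and $i_2$ are at least $i$. An admissible
map $\theta$ for $\pi$ therefore induces admissible maps $yw \mapsto \theta(y)w$
for $\pi_1$ and $\pi_2$, and these move the cell at which we cut to the same
place. So $\rho_\pi \to \rho_{\pi_1}\rho_{\pi_2}$ is a production, and the
induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_plane}]
It remains to find the half-plane. Identify the words of $\{\gl,\gm,\gr\}^*$
with the triadic subintervals of $[0,1]$. Let $H$ be the graph in which each
interval is joined to its three thirds, and to the intervals of the same length
which it touches. Sending an interval to the pair formed by its midpoint and its
length gives the standard quasi-isometry from $H$ to the region
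$[0,1] \times (0,1]$ in the upper half-plane model of the hyperbolic plane. This
region contains the half-disc with diameter $[0,1]$, which is a hyperbolic
half-plane.

Two distinct triadic intervals of the same length touch exactly if they border a
common ray, and in that case they share a junction. So $d \leq 2d_H$ on $H$.
Conversely, let $p,q \in H$ and $D = d(p,q)$. There is a minimal path in
$\Delta$ from $p$ to $q$ with $D$ edges, and the lengths of its cells differ
from $|p|$ by at most $D$. Let $i = \max(|p|-D-2,0)$. By
Lemma~\ref{lemma_fold}, the prefixes of $p$ and $q$ of length $i$ are equal or
adjacent in $H$. Hence
$$d_H(p,q) \ \leq \ (D+2) + 1 + (2D+2) \ = \ 3D+5,$$
and $H$ is quasi-isometrically embedded.
\end{proof}

By Theorem~\ref{thm_tree}, the loop problem of this monoid is not deterministic.
We do not know whether hyperbolic spaces of every dimension can occur in
Theorem~\ref{thm_plane}, or whether Theorem~\ref{thm_hyperbolic} holds for all
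monoids of finite geometric type.

\section{Homogeneous Monoids}\label{sec_homogeneous}

The detours of Section~\ref{sec_plane} rely on relations whose two sides have
different lengths. We now show that this is unavoidable. A monoid is
\textit{homogeneous} (with respect to $X$) if words representing the same
element always have the same length.

A \textit{cone} of the Cayley graph is a connected component of the subgraph
spanned by the vertices at distance at least $n$ from $1$, for some $n$. Its
\textit{frontier} is its set of vertices at distance exactly $n$. A graph of
bounded degree is \textit{context-free} \cite{Muller85} if it has only finitely
many cones, up to isomorphisms preserving labels and frontiers.

\begin{theorem}\label{thm_homogeneous}
A finitely generated homogeneous monoid of finite geometric type has
context-free loop problem if and only if its Cayley graph is context-free.
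\end{theorem}
\begin{proof}
The labels of the paths between two given vertices of a context-free graph form
a context-free language \cite[Theorem~4.2]{Ceccherini12}, which gives one
implication.

Conversely, take a standard automaton for $L$. Let $e(w)$ be the number of
positive letters in $w$ minus the number of other letters. By homogeneity
$d(1,[u]) = |u|$ for positive $u$, and $e$ vanishes on $L$. Shortening therefore
shows that $|e(z)| \leq k$ for every word $z$ read by a plateau of an accepting
computation.

Let $u$ and $v$ represent frontier vertices of a cone $C$, and let $w$ label a
path in $C$ from $[u]$ to $[v]$. In an accepting computation on $uw\ol{v}\$$,
write $w = w_1w_2$, where the least height during the reading of $w$ is attained
after $w_1$. Then there are factorizations $u = u'u''$ and $v = v'v''$ such that
$u''w_1$ and $w_2\ol{v''}$ are read by consecutive plateaus. Since
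$e(w_1) \geq 0 \geq e(w_2)$, we obtain $\alpha$ and $\beta$ with
\begin{equation}\label{eq_cone}
|u''|,|v''| \leq k, \qquad u' P_{\alpha\beta} \ol{v'} \subseteq L, \qquad
u''w\ol{v''} \in P_{\alpha\beta}.
\end{equation}
In particular $d(u,v) \leq 3k$. As the degree is bounded, so is the number of
vertices in a frontier.

Choose words $u_1, \dots, u_m$ representing the frontier vertices of $C$. Define
the \textit{type} of $C$ to consist of $m$ and the set of tuples
$(i,j,\alpha,\beta,u'',v'')$ for which there are factorizations $u_i = u'u''$
and $u_j = v'v''$ satisfying the first two conditions of \eqref{eq_cone}. There
are only finitely many types. The vertices of $C$ are the elements $[u_iy]$ with
$y \in X^*$. By \eqref{eq_cone}, we have $[u_iy] = [u_jz]$ exactly if the type
contains a tuple $(i,j,\alpha,\beta,u'',v'')$ with
$u''y\ol{z}\,\ol{v''} \in P_{\alpha\beta}$. So the type determines $C$ and its
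frontier up to isomorphism.
\end{proof}

Context-free word problems are inherited by finitely generated subsemigroups
\cite{Duncan04}, and context-free loop problems by those which are weakly
pseudo-right-unitary \cite{KambitesRees}. We can now see that some such
condition is required.

\begin{corollary}
The class of monoids with context-free loop problem is not closed under taking
finitely generated submonoids.
\end{corollary}
\begin{proof}
In the monoid of Section~\ref{sec_plane}, the submonoid generated by
$\gl,\gm,\gr,\gs$ and $\gt$ is homogeneous and of finite geometric type. Its
$3^n$ cells of length $n$ lie in the frontier of a single cone, so its Cayley
graph is not context-free.
\end{proof}

\section{Cancellative Semigroups}\label{sec_cancellative}

Finally, we turn to the word problem of Duncan and Gilman, which we write as
$$W = \{ u \# \ol{v} \mid u,v \in X^*, \ [u] = [v] \}.$$
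For a semigroup, $u$ and $v$ are required to be non-empty. Brough, Cain and
Pfeiffer \cite{Brough19} gave a monoid for which $W$ is context-free but not
deterministic, and asked whether this can happen for a cancellative semigroup.

\begin{theorem}\label{thm_cancellative}
A finitely generated cancellative semigroup has context-free word problem if and
only if it has deterministic context-free word problem.
\end{theorem}

A cancellative semigroup either is a monoid, or remains cancellative when an
identity is adjoined. The word problem of this monoid is context-free if that of
the semigroup is, and the latter is recovered by intersection with a regular
language. So let $M$ be a cancellative monoid with $W$ context-free, and fix a
standard automaton for $W$.

Call $p \in M$ \textit{short} if $\|p\| \leq k$. If a plateau reads a word $z$
or $\ol{z}$ with $z$ positive, then shortening it and cancelling shows that
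$[z]$ is short.

Consider the following \textit{reduction procedure}. It holds a positive word,
initially empty. On receiving a letter, it appends the letter to the word. Then,
if some suffix of length greater than $k$ represents a short element, it
replaces the longest such suffix by a fixed geodesic word for that element. The
words which can be held at the end of a step are called \textit{reduced}.
Geodesic words are reduced, since no replacement is made while they are read.

\begin{lemma}\label{lemma_reduced}
For each finite subset $F$ of $M$, there is a bound on the lengths of those
factors of reduced words which represent elements of $F$.
\end{lemma}
\begin{proof}
Consider a run of the procedure which ends with the word $\nu$. For
$1 \leq b \leq |\nu|$, let $\tau_b$ be the last step at which the $b$th letter
is written. After that step the word held is $\nu(b)e_b$, with $|e_b| \leq k$,
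and $\nu(b)$ is never disturbed again. We claim that
\begin{itemize}
\item[$(\dagger)$] if $i < b-k$ then, after step $\tau_b$ or any later step, the
part of the held word beyond position $i$ does not represent a short element.
\end{itemize}
Indeed, any suffix replaced in such a step lies beyond position $b-k$. If
$(\dagger)$ failed, the procedure would have had a longer suffix to replace,
namely the one beyond position $i$, whose length exceeds $k$.

Suppose $[\nu(a,c)] \in F$. Let $C = k + \max_{p \in F} \|p\|$ and
$E = (k+1)(C+2k+2)$. If $a \leq i < b-k$ then $[\nu(i,b)] \neq 1$ by
$(\dagger)$, and so $[\nu(a,i)] \neq [\nu(a,b)]$. By cancellativity, only
finitely many $p \in M$ satisfy $\|p[e]\| \leq E$ for some word $e$ of length at
most $k$. So if $c-a$ exceeds a bound depending only on $F$, there is some $b$
with $a < b \leq c$ such that the word $u = \nu(a,b)e_b$ satisfies
$\|[u]\| > E$.

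Let $t$ be the input received after step $\tau_b$, up to and including step
$\tau_c$. Cancelling $\nu(a)$ gives $[ut] = [\nu(a,c)e_c]$, so $[ut] = [v]$ for
some $v$ with $|v| \leq C$. Take an accepting computation on $ut\#\ol{v}\$$. The
height after $ut$ is at most $C+2$. If the height after $u$ is $h$, then
shortening the plateaus of the ascent gives $\|[u]\| \leq (k+1)h$, so that
$h > C+2k+2$. Hence a plateau at height $C+2$ reads $u''t'$, where $u = u'u''$
with $|u''| > 2k$, and $t'$ is a prefix of $t$.

Put $i = a + |u'|$, so that $i < b-k$. Once the procedure has received $t'$, the
part of its word beyond position $i$ represents $[u''t']$, by cancellation. This
element is short, contradicting $(\dagger)$.
\end{proof}

If a suffix $zx$ is replaced, where $x \in X$, then $[z]$ lies in a fixed finite
set. By the lemma, the procedure therefore inspects only a bounded suffix, and
can be carried out deterministically on a stack. By symmetry there is a
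\textit{dual procedure}, which receives letters from right to left. The word it
holds has bounded length whenever the element represented lies in a given finite
set.

\begin{proof}[Proof of Theorem~\ref{thm_cancellative}]
We describe a deterministic pushdown automaton for $W$. It rejects any input not
of the form $u\#\ol{v}$. While reading $u$ it runs the reduction procedure,
obtaining a reduced word $\nu$.

By Lemma~\ref{lemma_reduced}, there is a constant $K$ bounding the length of any
plateau of the standard automaton within a reduced word. So while that automaton
reads $\nu$, its height never falls more than $K$ below an earlier value. It can
therefore be simulated on $\nu$ by a non-deterministic finite automaton, which
discards all but the top $K+1$ stack symbols. Our machine stores the successive
states of the corresponding subset automaton alongside the letters on its stack.
It thus knows the possible states and top symbols after each prefix of $\nu$.

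Call two words of $X^*\#\ol{X}^*$ \textit{equivalent} if they have the same
completions to words of $W$. By right cancellation, one common completion
suffices for this. In particular, shortening a plateau preserves equivalence.
After reading $\#$, our machine holds a word
$$\nu(i)\, s\, \ol{\mu}, \qquad s \in X^*\#\ol{X}^*, \quad |s| \leq k, \quad
\mu \in X^*,$$
which is equivalent to the input read so far. Initially this is $\nu\#$. Each new
letter is passed to the dual procedure, which maintains $\mu$ at the top of the
stack.

Put $D = (k+1)^2$. The machine can detect when $\|[\mu]\| \leq D$, since $\mu$
then has bounded length. Whenever this happens it replaces $\mu$ by a geodesic
word, and then performs \textit{transfers} for as long as possible. A transfer
is possible if some computation of the standard automaton on $\nu(i)s\ol{\mu}$
has a plateau which starts at a time $i' \leq i$ and ends after at least one
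letter of $\ol{\mu}$. The transfer shortens one such plateau, chosen by a fixed
rule, and takes the substituted word as the new $s$. This decreases $|\mu|$.

For such a plateau, the height at time $i$ exceeds that at time $i'$ by at most
$k+D$. Hence $i - i' \leq (K+1)(k+D+1)$. So transfers can be found and performed
by inspecting a bounded part of the stack.

We claim that if the input lies in $W$, then $\|[\mu]\| \leq D$ at the end.
Suppose not, and consider the last occasion on which this inequality holds after
a letter has been fully processed. Then $\mu$ is geodesic of length exactly $D$,
and no transfer is possible. If the remaining input is $\ol{t}$, then
$\|[t'\mu]\| > D$ for every non-empty suffix $t'$ of $t$.

Take an accepting computation on $\nu(i)s\ol{\mu}\,\ol{t}\$$. While $\ol{\mu}$
is read, the height cannot fall below its least value during the reading of $s$,
since the first such fall would give a transfer. So it falls by at most $k$ from
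its value at the start of $\ol{\mu}$. Plateaus within $\ol{\mu}$ have length at
most $k$, because $\mu$ is geodesic. The least height during $\ol{\mu}$ is
therefore attained within its first $k(k+1)$ letters. It follows that
$\mu = \mu_1\mu_2$ with $|\mu_2| \leq k(k+1)$, where
$\ol{\mu_1}\,\ol{t'}$ is read by a plateau for some suffix $t'$ of $t$. Thus
$[t'\mu_1]$ is short. As $\mu_1$ is geodesic of length greater than $k$, the word
$t'$ is non-empty. But
$$\|[t'\mu]\| \ \leq \ k + k(k+1) \ < \ D,$$
a contradiction. This proves the claim.

So if the input lies in $W$, the final word $\nu(i)s\ol{\mu}$ lies in $W$ and
satisfies $|s\ol{\mu}| \leq k+D$. In an accepting computation the height after
$\nu(i)$ is at most $k+D+1$, so $i \leq (K+1)(k+D+1)$. The final word therefore
belongs to a fixed finite subset of $W$. Our machine accepts exactly when the
word it holds belongs to this subset. Since that word is always equivalent to the
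input, the language accepted is $W$.
\end{proof}

\begin{corollary}
If a finitely generated cancellative semigroup has context-free word problem,
then its word problem is solvable in linear time.
\end{corollary}

\end{document}
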